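# Maximally localized Wannier functions need not be real

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marzari and Vanderbilt conjectured in 1997 that the maximally localized Wannier functions of a real periodic Schrödinger operator are real, up to constant phases. We disprove this in every dimension $d\ge2$ and for every number of bands $m\ge2$. In dimension three the failure can be topological: there are insulators for which no minimizing Bloch frame is even homotopic to a real one. The obstruction adapts the secondary invariant of sewing matrices introduced by De Nittis and Gomi for class DIII.

## 1. Introduction

Let $H=-\Delta+V$ on $L^2(\mathbb R^d)$, where $V$ is real and periodic under a lattice $\Gamma$. Consider an *isolated group* of $m$ Bloch bands, that is, one separated by gaps from the rest of the spectrum. A *Wannier system* is a family $w=(w_1,\dots,w_m)$ with finite second moments whose lattice translates form an orthonormal basis of the corresponding spectral subspace. Its spread is

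$$\Omega(w)=\sum_{n=1}^m\ \min_{r_n\in\mathbb R^d}\int|x-r_n|^2|w_n(x)|^2\,dx .$$

The minimizers of $\Omega$ are the maximally localized Wannier functions, a standard tool of electronic structure theory [1, 2].

**Conjecture** (Marzari–Vanderbilt [1, §V.B]). *Maximally localized Wannier functions are real, up to a constant phase for each function.*

In computations, reality is used as a test that distinguishes the global minimum from false local minima [2, §II.E].

### Previous results

- A real minimizer exists if $d=1$ or $m=1$, by the reductions in [1, §§III, IV.C]. In the first case one diagonalizes the projected position operator. In the second one solves a linear equation for a phase.
- For $d\le3$, exponentially localized Wannier systems exist (Brouder, Panati, Calandra, Mourougane and Marzari [3]). Real, rapidly decaying ones also exist (Fiorenza, Monaco and Panati [4]; see also [5]). So the Bloch bundle itself does not obstruct reality.
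- Panati and Pisante [6] proved that minimizers exist for $d\le3$. They proved exponential decay of minimizers for $d\le2$, and for $d=3$ with $m\le3$.

The conjecture is recorded as open in [4]. A proof was claimed in the preprint [7], and Theorem 1 below contradicts that claim. The argument of [7] reflects a frame from half of the Brillouin zone; the reflected frame is in general discontinuous and has infinite spread. To my knowledge, no counterexample was known.

### New results

We disprove even the weak form of the conjecture, which asks only that *some* minimizer be real.

**Theorem 1.** *Let $d\ge2$ and $m\ge2$. There is a real, smooth, $\mathbb Z^d$-periodic potential with an isolated group of $m$ bands for which*

$$\min_{w}\Omega(w)<\min_{w\text{ real}}\Omega(w)<\infty .$$

*If $d\ge3$, the group consists of the lowest $m$ bands.*

Thus a real minimizer is guaranteed exactly when $d=1$ or $m=1$.

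For $d=3$, the time-reversal sewing matrix of a continuous Bloch frame has an integer winding number, defined in §2. It is a homotopy invariant of the frame. It vanishes for real frames and changes sign under time reversal.

**Theorem 2.** *Let $m\ge2$ and $N\ge1$. For every sufficiently small $\varepsilon>0$ there is a real, smooth, $(\mathbb Z^2\times\varepsilon\mathbb Z)$-periodic potential on $\mathbb R^3$ whose lowest $m$ bands are isolated and have the following property. Every minimizing frame is continuous, and the winding number of its sewing matrix is an odd multiple of $4N$.*

*In particular, no minimizing frame is homotopic to a real frame or to its own time reverse.*

Both conclusions persist under all real periodic perturbations of $V$ that are small in $L^\infty$. The potentials are specially constructed, and I make no claim about any particular material.

### Method

De Nittis and Gomi [8, §§2.2, 3.1] showed that a sewing matrix can carry an invariant even when the bundle it defines is trivial. They extract from it a $U(1)$-valued function $p$. This function is well defined up to equivariant factors that equal $1$ at the fixed points of time reversal. On a circle such factors have even degree, so the parity of $\deg p$ is an invariant.

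We apply this construction to the set of *minimizers*. In §3 we solve a circle of two-dimensional localization problems exactly. Every continuous choice of minimizers gives a function $p$ with this ambiguity, and its degree is odd. In §4 we prove that the Berry connections of real Schrödinger operators are dense among time-reversal symmetric connections. Sections 5 and 6 deduce the theorems.

## 2. The gauge problem

Let $X=\mathbb R^d/\Gamma^*$. Let $\Pi(k)$ be the spectral projection of $H(k)=(-i\nabla_x+k)^2+V$ on $L^2(\mathbb R^d/\Gamma)$ for the chosen bands.

The Bloch–Floquet transform identifies Wannier systems with *frames* [6]. These are orthonormal bases $u_1(k),\dots,u_m(k)$ of $\operatorname{Ran}\Pi(k)$, locally of class $H^1$ in $k$, with $u_n(k+\gamma^*)=e^{-i\gamma^*\cdot x}u_n(k)$. Multiplication by $x_j$ becomes $i\partial_j=i\partial/\partial k_j$, and complex conjugation becomes $(\mathsf Tu)(k)=\overline{u(-k)}$.

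Splitting $\partial_ju_n$ along $\Pi$ and $1-\Pi$ gives

$$\Omega=\Omega_I+\frac1{|X|}\min_rE(u,r),\qquad E(u,r)=\int_X\sum_{j,n}|(\nabla_j+ir_{nj})u_n|^2. \tag{1}$$

Here $\nabla_j=\Pi\partial_j$ is the Berry connection, and $\Omega_I$ does not depend on the frame. The problem therefore depends only on $\nabla$ and $\mathsf T$.

**Definition.** A *model* $(a,q)$ on $X\times\mathbb C^m$ consists of a connection $\nabla_j=\partial_j+a_j$, with $a_j$ smooth and anti-Hermitian, and a smooth map $q:X\to U(m)$. We require that $(\mathsf Tv)(-k)=q(k)\overline{v(k)}$ satisfy

$$\mathsf T^2=1,\qquad \mathsf T\nabla_j=-\nabla_j\mathsf T .$$

A frame of a model is a map $U\in H^1(X,U(m))$, with columns $u_n$. Its energy $E(U,r)$ is given by (1). Its *sewing matrix* is

$$q_U(k)=U(-k)^*\,q(k)\,\overline{U(k)}. \tag{2}$$

The frame is *real* if $\mathsf Tu_n=u_n$ for all $n$, that is, if $q_U=1$.

We use four general facts.

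**(a) Real frames.** Let $d\le3$. Every smooth periodic family of finite-rank projections with $\Pi(-k)=\Theta\Pi(k)\Theta$, where $\Theta$ is an antiunitary involution, has a smooth periodic frame with $u_n(-k)=\Theta u_n(k)$ [4, §3].

It follows that every model with $d\le3$ has a smooth real frame. Indeed, embed the fibre over $k$ in $\mathbb C^{2m}$ by $v\mapsto2^{-1/2}(v,\overline{q(k)}v)$, and take $\Theta(x,y)=(\bar y,\bar x)$.

**(b) Minimizers.** For $\gamma\in\Gamma$, the substitution $(u_n,r_n)\mapsto(e^{-ik\cdot\gamma}u_n,r_n+\gamma)$ preserves energy and reality. We may therefore keep each $r_n$ in a compact cell. Frames and real frames form weakly closed subsets of $H^1$, and $E$ is coercive and weakly lower semicontinuous. So $E$ attains its minimum over all frames, and over real frames if there are any.

**(c) Stability.** For two connections $a,a'$ and every $(U,r)$, the triangle inequality gives

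$$\big|E_a(U,r)^{1/2}-E_{a'}(U,r)^{1/2}\big|\le\|a-a'\|_{L^2}, \tag{3}$$

where matrices carry the Hilbert–Schmidt norm.

**(d) Winding number.** For $d=3$ and smooth $g:X\to U(m)$, put

$$W(g)=\frac1{24\pi^2}\int_X\operatorname{tr}(g^{-1}dg)^3 .$$

This integer is a homotopy invariant, so it extends to continuous maps. It is additive under products. It vanishes on diagonal maps and on maps of one variable. Moreover $W(\bar g)=W(g)$ and $W(g(-\,\cdot))=-W(g)$. By (2),

$$W(q_{Ug})=W(q_U)+2W(g). \tag{4}$$

Real frames have $W(q_U)=0$. Since $(\mathsf TU)(k)=U(k)q_U(-k)$, formula (4) also gives $W(q_{\mathsf TU})=-W(q_U)$.

## 3. An exactly solvable family

### 3.1 The model

Let $\Sigma=\mathbb C/2\pi(\mathbb Z+i\mathbb Z)$, with coordinate $z=k_1+ik_2$ and Weierstrass function $\wp$. Put

$$\phi(z)=\wp(z)^N-\wp(z+\pi)^N,\qquad f(z,t)=e^{-it/2}\phi(z+t/2).$$

The function $\phi$ is even, has degree $4N$, and satisfies $\phi(z+\pi)=-\phi(z)$. Hence $f$ is a smooth map from $\Sigma\times S^1$ to the Riemann sphere, where $S^1=\mathbb R/2\pi\mathbb Z$. It satisfies $f(-z,-t)=e^{it}f(z,t)$.

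Let $P(z,t)$ be the orthogonal projection of $\mathbb C^2$ onto the line $[1:f]$, and let $P^\perp=1-P$. For $|\beta|=1$ set

$$Y_\beta=\beta P+P^\perp,\qquad R(t)=\begin{pmatrix}e^{-it}&0\\0&1\end{pmatrix},\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$

Then

$$P(-z,-t)=R(t)P(z,t)R(t)^{-1},\qquad J\bar P=P^\perp J,\qquad J\bar M=\overline{\det M}\,MJ\quad(M\in U(2)). \tag{5}$$

On $\mathbb C^m=\mathbb C^2\oplus\mathbb C^{m-2}$ define

$$q=R\,Y_{-e^{it}}\,J\oplus1,\qquad \nabla_j=\big(P\circ\partial_j\circ P+P^\perp\circ\partial_j\circ P^\perp\big)\oplus\partial_j\quad(j=1,2).$$

The matrix $M=RY_{-e^{it}}$ satisfies $\det M=-1$ and $M(-z,-t)=M(z,t)^{-1}$. By (5), $M^{-1}J\bar MJ=-J^2=1$. This says that $\mathsf T^2=1$.

On $\mathbb C^2$, the operator $\mathsf T$ is the composition of three maps:

1. $v\mapsto J\bar v$;
2. multiplication by $Y_{-e^{it}}$;
3. $v\mapsto v'$, where $v'(-z,-t)=R(t)v(z,t)$.

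By (5), the first two commute with $\nabla_1,\nabla_2$, and the third anticommutes with them. Finally put $\nabla_t=\frac12(\partial_t-\mathsf T\partial_t\mathsf T)$. This is an average of two unitary covariant derivatives, and it anticommutes with $\mathsf T$.

We have thus defined a model on $\Sigma\times S^1$. Its restriction to $t=0$ is a model on $\Sigma$.

### 3.2 The minimizers on a slice

For fixed $t$, let $E_t(U,r)$ be the energy (1) on $\Sigma$ formed with $\nabla_1,\nabla_2$.

**Lemma 3.** *The minimum of $E_t$ is $\mu=16\pi N$. The minimizers are exactly*

$$U=(Y_\alpha\oplus1)\,g\,\operatorname{diag}(e^{-ik\cdot r_n}),\qquad\alpha\in U(1),\quad g\in U(m),\quad r_n\in\mathbb Z^2,$$

*with $\alpha$ and $g$ constant.*

The proof combines the completion of squares of Belavin and Polyakov [9] with Calabi's rigidity argument [10].

*Proof.* On the $n$-th column write $D_j=\nabla_j+ir_{nj}$. For an $H^1$ section $\psi$ of $\operatorname{Ran}P$ or $\operatorname{Ran}P^\perp$, integration by parts gives

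$$\|D_1\psi\|^2+\|D_2\psi\|^2=\|(D_1\pm iD_2)\psi\|^2\pm\langle\psi,i[D_1,D_2]\psi\rangle .$$

On each of these line bundles, $[D_1,D_2]$ is a scalar function independent of $r$. Since $U$ is unitary, $\sum_n|Pu_n|^2=\sum_n|P^\perp u_n|^2=1$ pointwise. The curvature terms therefore add up to a constant $\mu$ independent of $(U,r)$. With $P_0$ the projection onto $\mathbb C^{m-2}$, we get

$$E_t=\mu+\sum_n\Big(\|(D_1+iD_2)P^\perp u_n\|^2+\|(D_1-iD_2)Pu_n\|^2+\sum_j\|D_jP_0u_n\|^2\Big). \tag{6}$$

On $\mathbb C$, put $\tilde U=U\operatorname{diag}(e^{ik\cdot r_n})$. Let $S$ consist of its first two rows and $Z$ of the remaining rows. Away from the poles of $f$, the ranges of $P$ and $P^\perp$ are spanned by

$$\xi=\binom1f,\qquad\eta=\binom{-\bar f}1 .$$

The row $\eta^*$ is holomorphic and the row $\xi^*$ is antiholomorphic. Hence all squares in (6) vanish if and only if

$$h_1:=\eta^*S\text{ is holomorphic},\qquad h_2:=\xi^*S\text{ is antiholomorphic},\qquad Z\text{ is constant}, \tag{7}$$

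the first two conditions being imposed away from the poles.

The frames in the statement satisfy (7). So $\mu$ is the minimum, and

$$\mu=E_t(1,0)=\int_\Sigma\frac{4|\partial_zf|^2}{(1+|f|^2)^2}=16\pi N .$$

Conversely, assume (7). Unitarity gives $h_1(z)h_1(z)^*=\eta(z)^*\eta(z)$. By polarization, $h_1(z)h_1(z')^*=\eta(z)^*\eta(z')$ for all $z,z'$ in the connected complement of the poles.

The rows $\eta(z)^*$ span $\mathbb C^2$, so $\eta(z)^*\mapsto h_1(z)$ extends to a linear isometry. Thus $h_1=\eta^*K_1$ for a constant $2\times m$ matrix $K_1$ with orthonormal rows. In the same way $h_2=\xi^*K_2$.

Since $SZ^*=0$, we have $K_1Z^*=K_2Z^*=0$. Therefore $g=\binom{K_1}{Z}$ is unitary, and $K_2=LK_1$ for some $L\in U(2)$. Moreover

$$\xi^*L\eta=h_2h_1^*=\xi^*\eta=0 .$$

So every $\eta(z)$ is an eigenvector of $L$, and $L$ is a scalar $\alpha$. This gives $\tilde U=(Y_\alpha\oplus1)g$. Both $U$ and $\tilde U$ are periodic, which forces $r_n\in\mathbb Z^2$. ∎

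### 3.3 The secondary invariant

**Lemma 4.**

1. *No minimizer of $E_0$ is real.*
2. *Let $\alpha:S^1\to U(1)$ and $g:S^1\to U(m)$ be continuous, and let $U=(Y_{\alpha(t)}\oplus1)g(t)$. Then $W(q_U)$ is an odd multiple of $4N$.*

*Proof.* By (2) and (5), the frame $Y_{\alpha(t)}\oplus1$ has sewing matrix

$$\overline{\alpha(t)}\,R(t)\,Y_{p(t)}\,J\oplus1,\qquad p(t)=-e^{it}\,\frac{\alpha(t)}{\alpha(-t)}. \tag{8}$$

The function $p$ is equivariant: $p(-t)=\overline{p(t)}$. Changing $\alpha$ multiplies it by an equivariant function equal to $1$ at $0$ and $\pi$. This is the ambiguity considered in [8]. For every $\alpha$,

$$p(0)=-1,\qquad p(\pi)=1,\qquad(-1)^{\deg p}=\frac{p(\pi)}{p(0)}=-1. \tag{9}$$

The last formula is [8, Lemma 3.2]. Here it can also be read off from $\deg p=1+2\deg\alpha$.

At $t=0$, the sewing matrix of $(Y_\alpha\oplus1)g$ is therefore

$$g^*\big(\bar\alpha(1-2P)J\oplus1\big)\bar g .$$

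This is not constant on $\Sigma$, so it is not the identity. Lemma 3 and fact (b) now give part 1.

For part 2, let $\beta:S^1\to U(1)$ be smooth. Then

$$Y_\beta^{-1}dY_\beta=\bar\beta\,d\beta\,P+(\beta-1)Y_\beta^{-1}dP .$$

The second term is off-diagonal with respect to $P$. Hence

$$\operatorname{tr}(Y_\beta^{-1}dY_\beta)^3=3(\beta-2+\bar\beta)\,\bar\beta\,d\beta\wedge\operatorname{tr}(P\,dP\wedge dP).$$

On each slice, $\operatorname{tr}(P\,dP\wedge dP)=d\bar f\wedge df/(1+|f|^2)^2$ has integral $2\pi i\cdot4N$. Also $\int(\beta-2+\bar\beta)\bar\beta\,d\beta=-4\pi i\deg\beta$. So $W(Y_\beta)=4N\deg\beta$. By homotopy invariance this holds for continuous $\beta$ too.

Factors depending only on $t$ do not contribute to $W$. Thus (4) and (8) give $W(q_U)=4N\deg p$, and (9) completes the proof. ∎

## 4. Realization by Schrödinger operators

**Proposition 5.** *Let $d\ge2$ and let $\Gamma\subset\mathbb R^d$ be a lattice. Let $A_1,\dots,A_d$ be smooth Hermitian $m\times m$ matrix functions on $X$ with $A_j(-k)=\overline{A_j(k)}$.*

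*There is a sequence of real, smooth, $\Gamma$-periodic potentials, each with an isolated group of $m$ bands and a smooth real frame $e$, such that $ie^*\partial_je\to A_j$ in $C^\infty$. If $d\ge3$, the groups consist of the lowest $m$ bands.*

We first realize $A$ on a graph and then pass to the continuum. Imitating a graph by a differential operator is an idea of Colin de Verdière [11]. The removal of crossings in Step 2 is in the spirit of the perturbative gadgets of [12].

A *graph operator* is a real symmetric periodic operator of finite range on vertices $x_v+\gamma$, where $v$ runs over a finite set and $\gamma\in\Gamma$. Its nonzero off-diagonal entries are the *hoppings*, and they define the edges. Let $h(k)$ be its matrix on Bloch waves $\psi(x_v+\gamma)=e^{ik\cdot\gamma}b_v$.

Suppose that an interval $I$ contains exactly $m$ eigenvalues of every $h(k)$, and that its endpoints are never eigenvalues. Let $c(k)$ be a smooth periodic orthonormal frame for this group, with $c(-k)=\overline{c(k)}$. Define its connection by

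$$A^h_j=ic^*\partial_jc+c^*\hat x_jc,\qquad\hat x_j=\operatorname{diag}\big((x_v)_j\big). \tag{10}$$

Below, to *orthonormalize* a matrix $F$ means to replace it by $F(F^*F)^{-1/2}$. This preserves smoothness, periodicity and reality.

### Step 1. A graph with negative hoppings

By Fourier approximation, assume that each $A_j$ is a trigonometric polynomial. Its coefficients are real matrices. Let $\mathbf e_n$ be the standard row vectors, and consider the rows

$$b=\mathbf e_n\qquad\text{and}\qquad b=\mathbf e_n+e^{ik\cdot\gamma}\mathbf e_{n'} .$$

The matrices $b^*b$ span, over $\mathbb R$, all Hermitian trigonometric polynomials with real coefficients. So $A_j=\sum_s\xi_{sj}\,b_s^*b_s$ for finitely many such rows $b_s$ and vectors $\xi_s\in\mathbb R^d$.

Let $B$ be the matrix with rows $b_s$, and set

$$h=\begin{pmatrix}0&-\delta B^*\\-\delta B&1\end{pmatrix}.$$

All hoppings are negative. For small $\delta>0$ the lowest $m$ bands are isolated. Apply their spectral projection to $\binom10$ and orthonormalize. This gives

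$$c=\binom1{\delta B}+O(\delta^2)$$

in every $C^n$ norm.

Place the first $m$ vertices at $0$, and the vertex $s$ at $\xi_s/\delta^2$. Then (10) gives $A^h=A+O(\delta)$ in every $C^n$ norm. Having fixed $\delta$, move the positions slightly so that all vertices are distinct.

Draw the edges periodically as polygonal arcs in general position. If $d\ge3$, the graph is now embedded. If $d=2$, it has finitely many transversal crossings per cell.

### Step 2. Removing crossings when $d=2$

Let $v$ be a real, finitely supported function on the vertices, with Bloch transform $v(k)$. For $\sigma=\pm1$ and $\tau>0$, add one vertex per cell, at any position, and form

$$h_\tau=\begin{pmatrix}h+\sigma vv^*&\tau v\\\tau v^*&\sigma\tau^2\end{pmatrix}.$$

The Schur complement of the last entry of $h_\tau-\zeta$ is $h-\zeta+O(\tau^{-2})$. Hence, as $\tau\to\infty$,

$$(h_\tau-\zeta)^{-1}\to(h-\zeta)^{-1}\oplus0$$

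with all $k$-derivatives, uniformly on the circle with diameter $I$. So the group persists. Projecting and orthonormalizing $c\oplus0$ changes (10) arbitrarily little. We use this operation in two ways.

*Subdivision.* For an edge $ab$, take $v$ supported on $\{a,b\}$, with $v_a=v_b=-|h_{ab}|^{1/2}$ and $\sigma=-\operatorname{sgn}h_{ab}$. Put the new vertex on the edge. The edge is replaced by two edges with negative hoppings.

*Uncrossing.* After subdivisions, each crossing lies in its own small disc, which contains just two edges $aa'$ and $bb'$ with endpoints on its boundary. Take $\sigma=1$ and $v$ supported on these four points, with $v_av_{a'}=-h_{aa'}$ and $v_bv_{b'}=-h_{bb'}$. Put the new vertex at the crossing. The two edges are replaced by a quadrilateral and four spokes, which can be drawn in the disc without crossings.

Remove all crossings, and then subdivide every edge once more. The result is an embedded graph with negative hoppings.

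### Step 3. The potential

Write the hoppings as $-\kappa_e<0$. On Bloch waves,

$$b^*h(k)b=\sum_e\kappa_e|\psi(e_+)-\psi(e_-)|^2+\sum_v\omega_v|b_v|^2 .$$

Here $e$ runs over edges modulo $\Gamma$, and $e_\pm$ are its endpoints. After adding a constant to $h$, we may assume that $\omega_v\ge1$ and $I\subset(0,\infty)$.

Along a straight part of each edge place a small rectangular box $T_e$ of length $\ell_e$, called a *bridge*. Thicken the remaining star around each vertex to a connected Lipschitz domain $O_v$, called a *room*. Do this periodically. The rooms have disjoint closures, and so do the bridges. A room meets a bridge only along the corresponding end face, and it continues the box straight beyond that face.

Take each room to be a small cube with much thinner arms, so that its barycentre is arbitrarily close to $x_v$. We redefine $x_v$ to be this barycentre. The geometry is now fixed.

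Choose real, compactly supported Lipschitz functions $\varphi_v$ that equal $1$ on $O_v$, vanish on all other rooms (including translates of $O_v$), and are affine on each bridge. Put

$$\Phi_kb=\sum_{v,\gamma}e^{ik\cdot\gamma}b_v\,\varphi_v(\cdot-\gamma).$$

Define periodic weights by $\rho_0=1/|O_v|$ on the rooms and $\rho_1=\kappa_e\ell_e^2/|T_e|$ on the bridges, each being zero elsewhere. From now on integrals are over one period. For $0<\lambda<1$, choose a smooth periodic function

$$\rho=\rho_0+\lambda\rho_1+\rho_2,\qquad\rho_2\ge\lambda^2,\qquad\|\rho_2\|_{L^d}\le C\lambda^2 .$$

This is possible by approximating the indicator functions smoothly from above. Fix also a smooth periodic function $\omega\ge1$ equal to $\omega_v$ on $O_v$.

On functions with $\psi(x+\gamma)=e^{ik\cdot\gamma}\psi(x)$, consider

$$\|\psi\|^2=\int\rho|\psi|^2,\qquad\mathcal D(\psi)=\frac1\lambda\int\rho|\nabla\psi|^2,\qquad Q(\psi)=\mathcal D(\psi)+\int\rho\,\omega|\psi|^2 .$$

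The unitary map $S_k\psi=\sqrt\rho\,e^{-ik\cdot x}\psi$ turns $Q$ into the form of $\lambda^{-1}H(k)$, with the real smooth potential

$$V=\frac{\Delta\sqrt\rho}{\sqrt\rho}+\lambda\omega .$$

### Step 4. Convergence of resolvents

Constants below are independent of $\lambda$ and $k$. First we show that

$$\int(\rho-\rho_0)|\psi|^2\le C\lambda\Big(\mathcal D(\psi)+\int\rho_0|\psi|^2\Big). \tag{11}$$

For the term $\lambda\rho_1$, use the trace theorem on a room and integrate along the bridge, noting that $\rho/\lambda$ is bounded below on rooms and bridges. For $\rho_2$, the Hölder and Sobolev–Poincaré inequalities applied to $|\psi|$ give

$$\int\rho_2|\psi|^2\le C\lambda^2\|\psi\|_{L^{2d/(d-1)}}^2\le C\lambda^2\Big(\int|\nabla\psi|^2+\int\rho_0|\psi|^2\Big).$$

Since $\int|\nabla\psi|^2\le\lambda^{-1}\mathcal D(\psi)$, this proves (11).

Suppose that $\chi$ has mean zero on every room. Poincaré's inequality and (11) give

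$$\|\chi\|_{H^1(\text{rooms})}^2+\|\chi\|^2\le C\lambda\,\mathcal D(\chi). \tag{12}$$

We also have

$$Q(\Phi_kb',\Phi_kb)=b'^*h(k)b+O(\lambda)|b'||b|,\qquad|Q(\Phi_kb',\chi)|\le C\lambda^{1/2}|b'|\,\mathcal D(\chi)^{1/2}. \tag{13}$$

The first formula follows from the choice of the weights. For the second, treat the terms separately:

- The gradient of $\Phi_kb'$ vanishes on rooms.
- On a bridge this gradient is constant and parallel to the axis. The $\rho_1$ term thus reduces to integrals of $\chi$ over end faces, which are bounded by the trace theorem and (12).
- The $\rho_2$ term is bounded by Cauchy–Schwarz, because $\lambda^{-1}\int\rho_2=O(\lambda)$.
- The potential term is bounded by (12).

Now let $\|g\|=1$, and let $\psi$ solve $Q(\cdot,\psi)=\langle\cdot,g\rangle$. Then $\|\psi\|^2\le Q(\psi)\le1$. Write $\psi=\Phi_kb+\chi$, where $b_v$ is the mean of $\psi$ on $O_v$. We have $|b|\le1$ and $\mathcal D(\chi)\le C$, so $\|\chi\|=O(\lambda^{1/2})$ by (12).

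Testing the equation with $\Phi_kb'$ and using (13) gives $h(k)b=\Phi_k^*g+O(\lambda^{1/2})$. With $F(k)=S_k\Phi_k$, we conclude that

$$\big\|\lambda H(k)^{-1}-F(k)h(k)^{-1}F(k)^*\big\|=O(\lambda^{1/2}). \tag{14}$$

### Step 5. Convergence of connections

The Lipschitz map

$$y(x)=x+\sum_{v,\gamma}(x_v+\gamma-x)\,\varphi_v(x-\gamma)$$

is constant on each room, and $y(x)-x$ is periodic. Substitute $\psi=e^{ik\cdot y}u$ with $u$ periodic. Then $Q$ becomes a form $Q_k(u)$ on a fixed domain, polynomial of degree two in $k$.

Since $\nabla y=0$ on rooms, (11) gives $\lambda^{-1}\int\rho|\nabla y|^2|\psi|^2\le CQ(\psi)$. So the first and second $k$-derivatives of $Q_k$ are bounded in absolute value by $CQ_k$. If $K(k)\ge1$ is the operator of $Q_k$, this says that $K^{-1/2}(\partial^\nu K)K^{-1/2}$ is uniformly bounded for every multi-index $\nu$.

Repeated use of $\partial K^{-1}=-K^{-1}(\partial K)K^{-1}$ now bounds every derivative of $K^{-1}$ uniformly in $\lambda$. The operator $\lambda H(k)^{-1}$ is conjugate to $K(k)^{-1}$ by the unitary $\sqrt\rho\,e^{ik\cdot(y-x)}$, so its derivatives are uniformly bounded too. The same holds for $F$. By interpolation, the difference in (14) tends to zero with all its $k$-derivatives.

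The $v$-th column of $F$ is $\sqrt\rho\sum_\gamma e^{-ik\cdot(x-\gamma)}\varphi_v(x-\gamma)$. Hence, in every $C^n$ norm,

$$F^*F=1+O(\lambda),\qquad iF^*\partial_jF=\hat x_j+O(\lambda). \tag{15}$$

By (14) and (15), for small $\lambda$ the operator $H(k)$ has an isolated group of exactly $m$ bands in $\lambda I$. These are the lowest bands if the same was true for $h$. The Riesz formula shows that their projection satisfies $\Pi-Fcc^*F^*\to0$ with all derivatives.

Let $e$ be the orthonormalization of $\Pi Fc$. It is a smooth real frame, and $e-Fc\to0$ with all derivatives. By (15), $ie^*\partial_je\to A_j^h$ in $C^\infty$. Together with Steps 1 and 2, this proves Proposition 5. ∎

**Corollary 6.** *Let $(a,q)$ be a model with $d\ge2$ that has a smooth real frame, and let $\delta>0$. There is a real smooth periodic potential with an isolated group whose Bloch bundle, with its connection and time reversal, is isomorphic to a model $(a',q)$ with $\|a'-a\|_{C^2}<\delta$.*

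*For $d\ge3$ the group consists of the lowest bands. The conclusion persists under real periodic perturbations of the potential that are small in $L^\infty$.*

*Proof.* Let $U_0$ be the real frame, and apply Proposition 5 to $A_j=iU_0^*\nabla_jU_0$. The isomorphism $eU_0^*$ respects time reversal and gives

$$a'_j-a_j=-iU_0\,(ie^*\partial_je-A_j)\,U_0^* .$$

By the Riesz formula, a small bounded perturbation of the potential changes $\Pi$ little in $C^3$. Projecting and orthonormalizing $e$ then proves the last assertion. ∎

## 5. Proof of Theorem 1

Take the model of §3 at $t=0$. It has a smooth real frame by (a). Extend the model and this frame to $\mathbb R^d/2\pi\mathbb Z^d$, constant in $k_3,\dots,k_d$, with $\nabla_j=\partial_j$ for $j\ge3$.

Applying Lemma 3 on each slice gives $E(U,r)\ge(2\pi)^{d-2}\mu$, with equality for $(U,r)=(1,0)$.

Suppose that equality holds. Then $U\operatorname{diag}(e^{ik\cdot r_n})$ is independent of $k_3,\dots,k_d$ and has the form $(Y_\alpha\oplus1)g$. Periodicity forces $r_n\in\mathbb Z^d$. By Lemma 4(1), $U$ is not real.

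The minimum over real frames is attained, by (b). It is therefore strictly larger than the unrestricted minimum. By (3), this strict inequality persists for every model $(a',q)$ with $a'$ close enough to $a$. Corollary 6 and (1) complete the proof. ∎

## 6. Proof of Theorem 2

We use the small-energy estimate of Schoen and Uhlenbeck [13, Theorem 3.1]. It applies to minimizers of the Dirichlet energy plus lower-order terms, with values in a compact manifold. After rescaling, it gives the following statement.

**Regularity estimate.** *Given $m$ and $\Lambda$, there are $s_0,\eta_0,\vartheta,C>0$ with the following property. Let $B_s\subset\mathbb R^3$ be a ball of radius $s\le s_0$, and let $\|a\|_{C^2}+|r|\le\Lambda$. Suppose that $U\in H^1(B_s,U(m))$ minimizes*

$$\int_{B_s}\sum_{j,n}|(\partial_j+a_j+ir_{nj})u_n|^2$$

*for its boundary values, and that $s^{-1}\int_{B_s}|dU|^2\le\eta_0$. Then $|U(k)-U(k')|\le C(|k-k'|/s)^\vartheta$ on $B_{s/2}$.*

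For $\Gamma=\mathbb Z^2\times\varepsilon\mathbb Z$, the Brillouin torus is $\Sigma\times\mathbb R/(2\pi/\varepsilon)\mathbb Z$. Transfer the model of §3 to it by $t=\varepsilon k_3$ and $\nabla_3=\varepsilon\nabla_t$. Its connection $a^\varepsilon$ is bounded in $C^2$ uniformly for $\varepsilon\le1$, and $a^\varepsilon_3=O(\varepsilon)$.

By (a) and Corollary 6, it suffices to prove the assertion for every model $(a',q)$ with $\|a'-a^\varepsilon\|_{C^2}<\varepsilon^2$.

Let $(U,r)$ be a minimizer for such a model. By (b) and (4), we may assume that $|r_{n1}|,|r_{n2}|\le\frac12$ and $|r_{n3}|\le\frac\varepsilon2$. Write $r_\parallel$ for the first two components of the $r_n$.

**Energy bound.** We have

$$E_{a^\varepsilon}(1,0)=\frac{2\pi\mu}\varepsilon+O(\varepsilon),\qquad\|a'-a^\varepsilon\|_{L^2}=O(\varepsilon^{3/2}).$$

Minimality and two applications of (3) give $E_{a^\varepsilon}(U,r)\le2\pi\mu/\varepsilon+O(\varepsilon)$. Each slice has energy at least $\mu$, and $a_3^\varepsilon$ and $r_{n3}$ are $O(\varepsilon)$. Therefore

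$$\int_0^{2\pi/\varepsilon}\Big(E_{\varepsilon k_3}\big(U(\cdot,k_3),r_\parallel\big)-\mu\Big)\,dk_3+\int|\partial_3U|^2\le C\varepsilon, \tag{16}$$

and both integrands are nonnegative.

**Claim.** *Given $\delta>0$, the following holds for all sufficiently small $\varepsilon$. Every such $U$ is continuous, and each slice $U(\cdot,t/\varepsilon)$ is uniformly within $\delta$ of some $(Y_\alpha(\cdot,t)\oplus1)g$.*

Suppose not. Then there are $\varepsilon_i\to0$, minimizers $(U_i,r^i)$, and heights $\zeta_i$ at which continuity or closeness fails. Consider $\hat U_i(z,s)=U_i(z,\zeta_i+s)$ on $\Sigma\times(-1,1)$.

By (16), these maps are bounded in $H^1$. Along a subsequence, $\varepsilon_i\zeta_i\to t$ in $S^1$, $r^i_\parallel\to r_\infty$, and $\hat U_i\to U_\infty$ weakly in $H^1$ and strongly in $L^2$. Also $\partial_s\hat U_i\to0$ in $L^2$, so $U_\infty$ depends only on $z$.

Consider the covariant derivatives $(\nabla_j+ir^i_{nj})\hat u_{i,n}$ for $j=1,2$, formed with $a^{\varepsilon_i}$. They converge weakly to those of $(U_\infty,r_\infty)$ on the slice $t$. By (16), their total squared norm tends to $2\mu$. The squared norm of the weak limit is $2E_t(U_\infty,r_\infty)\ge2\mu$.

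Hence $(U_\infty,r_\infty)$ minimizes $E_t$, and the convergence is strong. It follows that $\hat U_i\to U_\infty$ strongly in $H^1$. Lemma 3 and the normalization of $r$ give $r_\infty=0$ and $U_\infty=(Y_\alpha(\cdot,t)\oplus1)g$.

In particular $U_\infty$ is smooth. So we can fix a small radius for which its scaled energy is less than $\eta_0/2$ on every ball. For large $i$, the regularity estimate then applies to $\hat U_i$ on all balls of this radius centred in $\Sigma\times[-\frac12,\frac12]$.

The $\hat U_i$ are thus equicontinuous on that set and converge uniformly to $U_\infty$. Since $Y_\alpha(\cdot,\varepsilon_i\zeta_i)\to Y_\alpha(\cdot,t)$ uniformly, this is a contradiction. The claim is proved.

**Homotopy class.** On every slice, $f$ takes the values $0$ and $\infty$. At such points $Y_\alpha$ equals $\operatorname{diag}(\alpha,1)$ and $\operatorname{diag}(1,\alpha)$ respectively. Consequently

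$$|\alpha-\alpha'|+|g-g'|\le C\sup_\Sigma\big|(Y_\alpha\oplus1)g-(Y_{\alpha'}\oplus1)g'\big|, \tag{17}$$

with $C$ independent of $t$.

Take a sufficiently fine subdivision of the $t$-circle, and choose parameters $(\alpha,g)$ at its points by the claim. By (17) and uniform continuity, neighbouring parameters differ by $O(\delta)$. Join them by short geodesics in $U(1)\times U(m)$. This gives continuous loops $\alpha(t)$ and $g(t)$ with

$$\sup\big|U-(Y_{\alpha(t)}\oplus1)g(t)\big|=O(\delta),$$

where the implied constant depends only on $m$.

For small $\delta$, these two unitary maps are homotopic. By Lemma 4(2), $W(q_U)$ is an odd multiple of $4N$. The last sentence of Theorem 2 follows from (d). ∎

## References

1. N. Marzari, D. Vanderbilt, *Maximally localized generalized Wannier functions for composite energy bands*, Phys. Rev. B 56 (1997), 12847.
2. N. Marzari, A. A. Mostofi, J. R. Yates, I. Souza, D. Vanderbilt, *Maximally localized Wannier functions: Theory and applications*, Rev. Mod. Phys. 84 (2012), 1419.
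3. C. Brouder, G. Panati, M. Calandra, C. Mourougane, N. Marzari, *Exponential localization of Wannier functions in insulators*, Phys. Rev. Lett. 98 (2007), 046402.
4. D. Fiorenza, D. Monaco, G. Panati, *Construction of real-valued localized composite Wannier functions for insulators*, Ann. Henri Poincaré 17 (2016); arXiv:1408.0527.
5. G. De Nittis, K. Gomi, *Classification of "Real" Bloch-bundles: topological quantum systems of type AI*, J. Geom. Phys. 86 (2014), 303–338.
6. G. Panati, A. Pisante, *Bloch bundles, Marzari–Vanderbilt functional and maximally localized Wannier functions*, Commun. Math. Phys. 322 (2013); arXiv:1112.6197.
7. S. Ri, S. Ri, *Proof that the maximally localized Wannier functions are real*, arXiv:1407.6824.
8. G. De Nittis, K. Gomi, *The cohomology invariant for class DIII topological insulators*, arXiv preprint, April 2021.
9. A. A. Belavin, A. M. Polyakov, *Metastable states of two-dimensional isotropic ferromagnets*, JETP Lett. 22 (1975), 245.
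10. E. Calabi, *Isometric imbedding of complex manifolds*, Ann. of Math. 58 (1953), 1–23.
11. Y. Colin de Verdière, *Construction de laplaciens dont une partie finie du spectre est donnée*, Ann. Sci. École Norm. Sup. 20 (1987), 599–615.
12. R. Oliveira, B. M. Terhal, *The complexity of quantum spin systems on a two-dimensional square lattice*, Quantum Inf. Comput. 8 (2008), 900–924.
13. R. Schoen, K. Uhlenbeck, *A regularity theory for harmonic maps*, J. Differential Geom. 17 (1982), 307–335.
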